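\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Lax}{\mathsf{L}}
\newcommand{\ii}{\mathsf{i}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sn}{sn}

\title{Multicomponent Yang-Baxter maps and curves of genus one}
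\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kels derived sixteen two-component Yang-Baxter maps from classical star-triangle relations, and left open their multicomponent extension and a quadrirational form of the elliptic map. Both problems are solved here. For every $n\geq2$, a map with $(2n-2)$-component variables is attached to a pair of line bundles of degree $n$ on any Gorenstein curve of genus one, which may be singular, reducible or non-reduced. A necessary and sufficient condition is given for the map to be quadrirational. The maps are symplectic and reversible, and they satisfy the Yang-Baxter equation for three arbitrary bundles whenever they are birational. This includes the ordinary and entwining equations, and no star-triangle or star-star relation is assumed. For $n=2$ the sixteen known maps are recovered, one for each type of biquadratic curve, and the elliptic map becomes a system of four $Q4$ equations.
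\end{abstract}

\section{Introduction}

For lattice models whose spins interact along edges, the Yang-Baxter equation is usually deduced from a simpler identity for the edge weights. With scalar spins this is the star-triangle relation \cite{Baxter}. With multicomponent spins its place is taken by the star-star relation, whose elliptic solution of type $A_{n-1}$ was found by Bazhanov and Sergeev \cite{BS12} and proved in \cite{BKS} from a transformation formula of Rains \cite{Rains}. In either case the R-matrix is a product of four edge weights.

The set-theoretical Yang-Baxter equation \cite{Drinfeld} asks for maps in place of operators. Its solutions, the Yang-Baxter maps \cite{Veselov}, are closely tied to integrable lattice equations. A map $(\xi_i,\xi_j)\mapsto(\xi_i',\xi_j')$ is called quadrirational \cite{ABS04} if each of the pairs $(\xi_i,\xi_j)$, $(\xi_i',\xi_j')$, $(\xi_i,\xi_j')$, $(\xi_i',\xi_j)$ determines the other two variables rationally.

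The two subjects were linked by Kels \cite{Kels}, who used the quasi-classical limit of the R-matrix as the generating function of a two-component map. His main theorem says that these maps satisfy the functional Yang-Baxter equation exactly when their generating functions satisfy a classical Yang-Baxter equation. Known solutions of the star-triangle relation then gave six maps $R$ for the ordinary equation, and ten maps $U$ for an entwining equation \cite{KP}. Three problems were left open there: to find the maps with more components, to find a quadrirational form of the elliptic map, and to find further solutions of an equation that contains only maps of type $U$, as occurs in \cite{BS18}. In addition, seven of the sixteen formulas contain square roots of the variables.

This paper settles these problems with one construction. Let $C$ be a curve of arithmetic genus one with trivial dualising sheaf. A globally generated line bundle $L_i$ of degree $n\geq2$ and a parameter $\bu\in\CC^2$ define a symplectic variety $X_i$, birational to $\PP^{n-1}\times\PP^{n-1}$. Two such bundles define a map
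\begin{equation}
R_{ij}(\bu,\bv)\colon X_i\times X_j\dashrightarrow X_i\times X_j,
\end{equation}
which is computed by linear interpolation on $C$. It is quadrirational if and only if four explicit line bundles have no sections (Proposition \ref{prop:quad}). The main result, Theorem \ref{thm:main}, is that
\begin{equation}\label{FYBE}
R_{jk}(\bv,\bw)\circ R_{ik}(\bu,\bw)\circ R_{ij}(\bu,\bv)=R_{ij}(\bu,\bv)\circ R_{ik}(\bu,\bw)\circ R_{jk}(\bv,\bw)
\end{equation}
holds for every $C$, every $n$, and every three bundles for which the maps are birational. Three equal bundles give the ordinary equation, and $L_i=L_j$ gives the entwining equation. Three different bundles give what is called the scalene equation in \cite{KK}, and suitable choices of them solve the third problem. The classical Yang-Baxter equation for the multicomponent elliptic R-matrix is obtained as a consequence.

Several ingredients have appeared before. Odesskii \cite{Odesskii} constructed Yang-Baxter maps by refactorising generic matrix theta functions. For $n=2$ and smooth $C$ the Lax matrices below are of this kind, so an elliptic map is implicit in his work. For $n>2$ they drop to rank one at a point and lie outside his generic setting. For smooth $C$ they are classical forms of Hasegawa's factorised $L$-operator \cite{Hasegawa}, and lattice systems with such Lax matrices are studied in \cite{DNY,ZZ}. Other elliptic Yang-Baxter maps, which are not quadrirational, are given in \cite{PT}. The multicomponent five-point equations of the star-star relation and their consistency are investigated in \cite{BS12,Kels24}. The idea of replacing equations for roots by a three-term relation for the polynomial or theta function having those roots comes from the Bethe ansatz \cite{KLWZ}, and its interpretation as a cluster mutation is in \cite{BPZ}; see also \cite{Yamazaki}.

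Below, FYBE stands for the functional Yang-Baxter equation \eqref{FYBE}, and CYBE for the classical Yang-Baxter equation for generating functions, in the sense of \cite{Kels}.

Section \ref{sec:curves} introduces the classical R-matrices and the phase spaces. Section \ref{sec:maps} defines the maps and proves their properties and the FYBE. Section \ref{sec:examples} gives explicit elliptic, hyperbolic, rational and algebraic maps. The case $n=2$ is compared with the list of \cite{Kels} in Appendix \ref{app}.

\section{Classical R-matrices and curves of genus one}\label{sec:curves}

An example shows why curves of genus one appear. Fix $n\geq2$, and let $\theta(t)$ be the Weierstrass function $\sigma(t)$, or $\sinh t$, or $t$. Let $\Lambda$ be a local primitive of $\log\theta$. For vectors $\bx,\by\in\CC^n$ whose components sum to zero, put $\lag_\alpha(\bx,\by)=\sum_{l,l'}\Lambda(x_l-y_{l'}+\alpha)$. For $\bu=(u_1,u_2)$ and $\bv=(v_1,v_2)$ define the classical R-matrix
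\begin{equation}\label{CR}
\RR_{\bu\bv}=\lag_{u_1-v_2}(\bx_i,\bx_j)-\lag_{u_2-v_2}(\bx_i,\bx_j')-\lag_{u_1-v_1}(\bx_i',\bx_j)+\lag_{u_2-v_1}(\bx_i',\bx_j').
\end{equation}
Up to shifts of the parameters and terms depending on one spin, this is the leading quasi-classical term of the R-matrix of \cite{BS12} or of its degenerations. This origin will not be used.

Attach to each vector $\bx$ the function $f(t)=\prod_l\theta(t-x_l)$. Then
\begin{equation}\label{CRder}
\exp\frac{\partial\RR_{\bu\bv}}{\partial x_{i,l}}=\frac{f_j(x_{i,l}+u_1-v_2)}{f_j'(x_{i,l}+u_2-v_2)},\qquad l=1,\dots,n.
\end{equation}
Because the components sum to zero, these $n$ momenta matter only up to a common factor. The functions $f$ span a space $V$ of dimension $n$, so prescribing the momenta is a \emph{linear} problem for $f_j'\in V$. The roots of $f_j'$ are only algebraic functions of the data, but $f_j'$ itself is rational. The space $V$ consists of the sections of a line bundle on a smooth, nodal or cuspidal cubic, and this is all that will be needed about it.

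\subsection{Line bundles and translations}

A \emph{curve of genus one} will mean a projective Gorenstein curve $C$ over $\CC$ with trivial dualising sheaf and $H^0(\OO_C)=\CC$. It need not be reduced or irreducible. Tensor products of line bundles are written as products. By Riemann-Roch and Serre duality, $\chi(M)=\deg M$ and $H^1(M)=H^0(M^{-1})^*$.

Fix a generator $e$ of $H^1(\OO_C)$. The polar part of a meromorphic function $g$ on a finite set $Z$ has a class $(\Res_Zg)\,e$ in $H^1(\OO_C)$, which defines the residue. The residues of a global meromorphic function sum to zero.

A line bundle $A$ is \emph{admissible} if it is globally generated and has degree $n$. A non-zero map $A\to\OO_C$ would send some section to a non-zero constant, and so would be an isomorphism. Hence $H^1(A)=0$ and $h^0(A)=n$. A \emph{spin} of $A$ is a section $a$, taken up to a constant factor, whose zero scheme $Z(a)$ is finite. Then $a$ is not a zero divisor and $Z(a)$ has length $n$. A generic section is a spin, and avoids any given finite set.

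Two admissible bundles $A,B$ are \emph{transversal} if $H^0(A^{-1}B)=0$. As $\chi(A^{-1}B)=0$, this is equivalent to $H^1(A^{-1}B)=0$, and so it is symmetric in $A$ and $B$. The sequence $0\to A^{-1}B\to B\to B|_{Z(a)}\to0$ gives the following interpolation property.

\begin{lemma}\label{lem:int}
If $A,B$ are transversal and $a$ is a spin of $A$, then the restriction $H^0(B)\to H^0(B|_{Z(a)})$ is an isomorphism.
\end{lemma}

The shifts of $t$ in \eqref{CRder} also have a counterpart on every curve.

\begin{lemma}\label{lem:flow}
There are a one-parameter group $T_u$ of automorphisms of $C$ and a non-constant one-parameter subgroup $P_u$ of $\Pic^0(C)$, such that $T_u^*M\cong MP_u$ for all line bundles $M$ of degree $n$ and all $u\in\CC$.
\end{lemma}

\begin{proof}
Let $c(M)\in H^1(\Omega^1_C)$ be the class given by the logarithmic differentials of the transition functions of $M$. Pulling back to the normalisations of the reduced components of $C$, and summing with their multiplicities, gives a linear form on $H^1(\Omega^1_C)$ that sends $c(M)$ to $\deg M$. By Serre duality this form comes from a homomorphism $\Omega^1_C\to\OO_C$. This is a vector field $\partial$ whose contraction with $c(M)$ is $(\deg M)e$. Put $T_u=\exp(u\partial)$. The path $u\mapsto T_u^*M$ in $\Pic(C)$ has the constant derivative $ne$, so $P_u=\exp(nue)$ has the required property.
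\end{proof}

Fix any such $T_u$ and $P_u$. For $f\in H^0(M)$ write
\begin{equation}
f[u]=T_u^*f\in H^0(MP_u),
\end{equation}
which is well defined up to a constant independent of $f$. The $P_u$ exhaust $\Pic^0(C)$, so twisting by $\Pic^0(C)$ preserves admissibility. Each $T_u$ fixes all line bundles of degree zero, so it acts trivially on $H^1(\OO_C)$ and preserves residues. Finally, $H^0(P_u)=0$ outside a discrete set of $u$. Indeed the exceptional set is analytic, and it is not all of $\CC$ because the section $1$ of $\OO_C$ does not deform to first order in the direction $e$.

\subsection{Phase spaces}

Let $A$ be admissible and $P\in\Pic^0(C)$. Define $X(A,P)$ to be the set of pairs $(a,p)$, where $a$ is a spin of $A$, and the \emph{momentum} $p$ is a generator of $P|_{Z(a)}$ taken up to a constant factor. This is an open subset of the projectivisation of a rank $n$ vector bundle over the space of spins. It is therefore a smooth irreducible rational variety of dimension $2n-2$.

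If $H^0(P)=0$, then also $H^1(P)=0$, and the connecting map $H^0(P|_{Z(a)})\to H^1(A^{-1}P)$ is an isomorphism. The momentum can then be replaced by the covector
\begin{equation}\label{covector}
\pi(h)=\Res_{Z(a)}\frac{p\,h[-\nu]}{a},\qquad h\in H^0(A),\quad P=P_\nu .
\end{equation}
Thus $(a,\pi)$ are birational coordinates on $X(A,P)$, with values in $\PP(H^0(A))\times\PP(H^0(A)^*)$.

Let $\delta$ be the exterior derivative on $X(A,P)$. Locally on $X(A,P)$, choose representatives of $a$ and $p$, extend $p$ to a neighbourhood of $Z(a)$, and put
\begin{equation}\label{Omega}
\Omega=\Res_{Z(a)}\,\frac{\delta p}{p}\wedge\frac{\delta a}{a}.
\end{equation}
Residue formulas of this type go back to \cite{KPh}. In the example above, $\Omega$ is a constant multiple of $\sum_l\delta\log p_l\wedge\delta x_l$.

\begin{lemma}
$\Omega$ is a well-defined symplectic form.
\end{lemma}

\begin{proof}
Another extension of $p$ has the form $p(1+ah)$. This changes the argument of the residue by $\delta h\wedge\delta a/(1+ah)$, which is regular. Rescaling $a$ also adds a regular term. Rescaling $p$ adds a multiple of $\Res_{Z(a)}\delta a/a$, which vanishes by the residue theorem. The form is closed because $\delta$ commutes with the residue. The fibres $a=\mathrm{const}$ are isotropic, and $\Omega$ pairs their tangent space $H^0(\OO_{Z(a)})/\CC$ with $H^0(A)/\CC a$. This pairing is perfect by Serre duality and the exact sequence
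\[
0\to\CC\to H^0(\OO_{Z(a)})\to H^1(A^{-1})\to H^1(\OO_C)\to0.\qedhere
\]
\end{proof}

\section{From curves of genus one to Yang-Baxter maps}\label{sec:maps}

\subsection{Multicomponent Yang-Baxter maps}

Let $A,B$ be admissible and $P,Q\in\Pic^0(C)$. A \emph{square} is a quadruple of spins
\begin{equation}
a\in H^0(A),\qquad b\in H^0(BP),\qquad a'\in H^0(AQ),\qquad b'\in H^0(B),
\end{equation}
such that neither $a$ nor $a'$ has a zero in common with $b$ or $b'$. The squares form a non-empty open subset $Y$ of $(\PP^{n-1})^4$. A square assigns to its spins the momenta
\begin{equation}\label{square}
p=\frac{b}{b'}\Big|_{Z(a)},\qquad q=\frac{a'}{a}\Big|_{Z(b)},\qquad
p'=\frac{b}{b'}\Big|_{Z(a')},\qquad q'=\frac{a'}{a}\Big|_{Z(b')}.
\end{equation}
The points $(a,p)$ and $(b,q)$ are its inputs, and $(a',p')$ and $(b',q')$ are its outputs.

Translations bring the inputs and outputs into the same spaces. Given admissible bundles $L_i,L_j$ and parameters $\bu,\bv\in\CC^2$, put
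\begin{equation}
X_i=X(L_i,P_{u_1-u_2}),\qquad X_j=X(L_j,P_{v_1-v_2}).
\end{equation}
Take $A=L_iP_{-u_2}$, $B=L_jP_{-v_2}$, $P=P_{u_1-u_2}$ and $Q=P_{v_1-v_2}$, and write
\begin{equation}\label{dict}
a=f_i[-u_2],\quad b=f_j[u_1-u_2-v_2],\quad a'=f_i'[v_1-v_2-u_2],\quad b'=f_j'[-v_2].
\end{equation}
In terms of $\xi_i=(f_i,p_i)\in X_i$, $\xi_j=(f_j,p_j)\in X_j$, and their primed versions, \eqref{square} becomes
\begin{equation}\label{map}
\begin{aligned}
p_i&=\frac{f_j[u_1-v_2]}{f_j'[u_2-v_2]}\Big|_{Z(f_i)},\qquad&
p_i'&=\frac{f_j[u_1-v_1]}{f_j'[u_2-v_1]}\Big|_{Z(f_i')},\\
p_j&=\frac{f_i'[v_1-u_1]}{f_i[v_2-u_1]}\Big|_{Z(f_j)},\qquad&
p_j'&=\frac{f_i'[v_1-u_2]}{f_i[v_2-u_2]}\Big|_{Z(f_j')}.
\end{aligned}
\end{equation}
These equations define $R_{ij}(\bu,\bv)\colon(\xi_i,\xi_j)\mapsto(\xi_i',\xi_j')$. The two on the left are solved for $f_j'$ and $f_i'$, and then the two on the right give the new momenta. Twisting $A$ and $B$ by a common $P_s$ only translates the square, and gives the same equations \eqref{map}.

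\subsection{Properties of the maps and the FYBE}

For $r,s\in\{1,2\}$, consider the conditions
\begin{equation}\label{cond}
(\mathrm{T}_{rs})\qquad H^0\bigl(L_i^{-1}L_jP_{u_r-v_s}\bigr)=0 .
\end{equation}
If $L_i=L_j$, they hold for generic parameters on every curve of genus one.

\begin{prop}[Quadrirationality]\label{prop:quad}
The equations \eqref{map} define a birational map of $X_i\times X_j$ if and only if $(\mathrm{T}_{11})$ and $(\mathrm{T}_{22})$ hold. They define a quadrirational map if and only if all four conditions hold.
\end{prop}

\begin{proof}
The conditions $(\mathrm{T}_{22})$ and $(\mathrm{T}_{11})$ say that the pairs $(A,B)$ and $(AQ,BP)$ are transversal. The inputs of a square prescribe the restrictions $b'|_{Z(a)}=b/p$ and $a'|_{Z(b)}=qa$, up to constants. If both pairs are transversal, these determine $b'$ and $a'$ by Lemma \ref{lem:int}. The morphism from $Y$ to the space of inputs is then injective. Both varieties are irreducible of dimension $4n-4$, so it is birational.

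Conversely, let $0\neq h\in H^0(A^{-1}B)$. The section $ah$ is non-zero, and it is not a multiple of $b'$ because it vanishes on $Z(a)$. Replacing $b'$ by $b'+\epsilon ah$, for small $\epsilon$, gives new squares with the same inputs. So the morphism is not birational. The same applies to $a'$ if $(AQ,BP)$ is not transversal.

The outputs prescribe $a|_{Z(b')}$ and $b|_{Z(a')}$, which leads to the same two conditions. The two mixed pairs prescribe $b|_{Z(a)}$ and $a'|_{Z(b')}$, or $b'|_{Z(a')}$ and $a|_{Z(b)}$. They lead in the same way to the transversality of $(A,BP)$ and $(AQ,B)$, which is $(\mathrm{T}_{12})$ and $(\mathrm{T}_{21})$.
\end{proof}

\begin{prop}[Reversibility and symplecticity]
If $R_{ij}(\bu,\bv)$ is birational, then
\begin{equation}\label{rev}
R_{ji}(\bv,\bu)\circ R_{ij}(\bu,\bv)=\mathrm{Id},
\end{equation}
and $R_{ij}(\bu,\bv)$ preserves $\Omega_i+\Omega_j$.
\end{prop}

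\begin{proof}
The system \eqref{map} is unchanged when $i\leftrightarrow j$, $\bu\leftrightarrow\bv$, and primed and unprimed variables are exchanged. This proves \eqref{rev}. Next consider
\[
\eta=\delta\log\frac{b}{b'}\wedge\delta\log\frac{a}{a'}=\delta\log\frac{a'}{a}\wedge\delta\log\frac{b}{b'},
\]
which is a global meromorphic function on $C$ with values in two-forms on $Y$. Its poles lie in the disjoint sets $Z(a)\cup Z(a')$ and $Z(b)\cup Z(b')$. By \eqref{Omega} and \eqref{square}, its residue on the first set is $\Omega_i-\Omega_i'$, and on the second it is $\Omega_j-\Omega_j'$. The two residues sum to zero.
\end{proof}

\begin{remark}
When $L_i\neq L_j$, the two maps in \eqref{rev} are in general given by different formulas. So there is no conflict with the observation in \cite{Kels} that a map $U$ need not be reversible by itself.
\end{remark}

\begin{theorem}\label{thm:main}
Let $C$ be any curve of genus one, let $n\geq2$, and let $L_i,L_j,L_k$ be globally generated line bundles of degree $n$ on $C$. Let $\bu,\bv,\bw\in\CC^2$ be such that $R_{ij}(\bu,\bv)$, $R_{ik}(\bu,\bw)$ and $R_{jk}(\bv,\bw)$ are birational. Then these maps satisfy the FYBE \eqref{FYBE} on $X_i\times X_j\times X_k$.
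\end{theorem}

\begin{proof}
The twelve spins in \eqref{FYBE} will be shown to be Pl\"ucker coordinates of six vectors in a plane. First the two sides are labelled. Put
\begin{gather*}
N_1=L_i^{-1}P_{u_2},\qquad N_2=L_j^{-1}P_{v_2},\qquad N_3=L_k^{-1}P_{w_2},\\
N_4=L_i^{-1}P_{u_1},\qquad N_5=L_j^{-1}P_{v_1},\qquad N_6=L_k^{-1}P_{w_1},
\end{gather*}
and $M_{rs}=(N_1N_2N_3)^{-1}N_rN_s$ for $1\leq r,s\leq 6$. Call an unordered pair $rs$ an \emph{edge} if $r\not\equiv s \pmod 3$. For an edge, let $m\in\{1,2,3\}$ be the index congruent to neither $r$ nor $s$. Then $M_{rs}$ is a translate of $L_i$, $L_j$ or $L_k$, according as $m=1$, $2$ or $3$.

For each $r$, the four bundles $M_{rs}$ on the edges containing $r$ are the bundles of a square, which will be called \emph{face} $r$. After translating as in \eqref{dict}, the two sides of \eqref{FYBE} consist of the following steps, read from top to bottom.
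\[
\begin{array}{ccc|ccc}
\multicolumn{3}{c|}{\text{left-hand side}}&\multicolumn{3}{c}{\text{right-hand side}}\\ \hline
R_{ij}&\text{face }3&(23,34)\mapsto(35,13)&R_{jk}&\text{face }4&(34,45)\mapsto(46,24)\\
R_{ik}&\text{face }5&(35,45)\mapsto(56,15)&R_{ik}&\text{face }2&(23,24)\mapsto(26,12)\\
R_{jk}&\text{face }1&(13,15)\mapsto(16,12)&R_{ij}&\text{face }6&(26,46)\mapsto(56,16)
\end{array}
\]
Both sides start on the edges $23,34,45$ and end on $56,16,12$. Take a generic starting point. Since the maps are birational, each of the six steps is then given by a square. If the spins of face $r$ are called $\tau_{rs}$, then by \eqref{square} that face gives the edge $rs$ the momentum
\begin{equation}\label{mom}
\frac{\tau_{r,m+3}}{\tau_{r,m}}\Big|_{Z(\tau_{rs})}.
\end{equation}

\smallskip\noindent\emph{The left-hand side.}
Choose sections $\tau_{rs}=-\tau_{sr}\in H^0(M_{rs})$ representing the nine spins of the left-hand side. Their edges are the sides $12,23,34,45,56,16$ of a hexagon and its diagonals $13,35,15$. Any two of $\tau_{13},\tau_{35},\tau_{15}$ are adjacent in a square, so they have no common zero. Each diagonal receives the same momentum from its two faces. By \eqref{mom} this means that
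\begin{equation}\label{glue}
\begin{aligned}
\tau_{12}\tau_{35}&\equiv\tau_{15}\tau_{32}\pmod{\tau_{13}},\\
\tau_{34}\tau_{51}&\equiv\tau_{31}\tau_{54}\pmod{\tau_{35}},\\
\tau_{56}\tau_{13}&\equiv\tau_{53}\tau_{16}\pmod{\tau_{15}},
\end{aligned}
\end{equation}
each up to a non-zero constant factor. Rescale $\tau_{12}$, $\tau_{34}$ and $\tau_{56}$ so that these constants equal $1$. The situation is invariant under $r\mapsto r+2$ modulo $6$.

\smallskip\noindent\emph{The remaining Pl\"ucker coordinates.}
Trivialise the $N_r$ near a point $o\in C$, and let $K$ be the total ring of fractions of $\OO=\OO_{C,o}$. There are vectors $\phi_1,\dots,\phi_6\in K^2$, unique up to $SL_2(K)$, with $\det(\phi_r,\phi_s)=\tau_{rs}$ for the nine given pairs. Indeed, once $\phi_1,\phi_3$ are chosen, each of $\phi_5,\phi_2,\phi_4,\phi_6$ is fixed by its determinants with a basis already found. Define $\tau_{rs}=\det(\phi_r,\phi_s)$ for the other six pairs. A change of trivialisation rescales these determinants by the transition functions of $M_{rs}$, so they are global meromorphic sections of $M_{rs}$.

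They are in fact regular. At most one of $\tau_{13},\tau_{35},\tau_{15}$ vanishes at $o$, and by symmetry it may be assumed that $\tau_{15}$ and $\tau_{35}$ are units. Take $\phi_1=(1,0)$ and $\phi_5=(0,\tau_{15})$. A vector lies in $\OO^2$ if its determinants with a basis of $\OO^2$ lie in $\OO$. Hence $\phi_3,\phi_6\in\OO^2$. Then $\phi_3,\phi_5$ is also a basis of $\OO^2$, so $\phi_4\in\OO^2$. Finally,
\[
\tau_{13}\tau_{25}=\tau_{12}\tau_{35}+\tau_{15}\tau_{23},
\]
and the right-hand side is divisible by $\tau_{13}$ by \eqref{glue}. So $\tau_{25}\in\OO$, and $\phi_2\in\OO^2$.

Thus all fifteen $\tau_{rs}$ are global sections, and for every edge $rs$ they obey the Pl\"ucker relation
\begin{equation}\label{pl}
\tau_{r,m}\,\tau_{s,m+3}-\tau_{r,m+3}\,\tau_{s,m}=\tau_{rs}\,\tau_{m,m+3}.
\end{equation}

\smallskip\noindent\emph{The right-hand side.}
It is claimed, for $r=4,2,6$ in this order, that the sections $\tau_{rs}$ represent the spins of face $r$. Let $rs$ be an input edge of face $r$. By the table, face $s$ either belongs to the left-hand side or has been treated already. So the spin on this edge is $\tau_{rs}$, and its momentum is represented by the generator $p=\tau_{s,m+3}/\tau_{s,m}$. By \eqref{pl},
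\[
\tau_{r,m+3}=p\,\tau_{r,m}\quad\text{on }Z(\tau_{rs}).
\]
One of $\tau_{r,m},\tau_{r,m+3}$ is the other input spin of face $r$, and so has no zero on $Z(\tau_{rs})$. The remaining one is therefore non-zero, and it solves the interpolation problem that defines an output spin. By Lemma \ref{lem:int} it is that spin. The two input edges give the two outputs, which proves the claim.

In particular, both sides end with the spins $\tau_{56},\tau_{16},\tau_{12}$. On each of these edges $rs$, one side gives the momentum \eqref{mom} of face $r$, and the other gives that of face $s$. They are equal by \eqref{pl}.
\end{proof}

\begin{remark}
Equation \eqref{pl} plays the role of the star-star relation. The two sides of the FYBE are the triangulations of a hexagon by the triangles $135$ and $246$, and the regularity argument is a local form of a standard one for cluster algebras \cite{BFZ}.
\end{remark}

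\subsection{Lax operators}

Let $\xi=(f,p)\in X(L,P_{u_1-u_2})$. Let $M$ be admissible, and let $\lambda$ be such that $H^0(L^{-1}MP_{u_r-\lambda})=0$ for $r=1,2$. By Lemma \ref{lem:int}, the rule
\begin{equation}\label{Lax}
\Lax(\xi;\lambda)h=g,\qquad g[u_1-\lambda]=p\,h[u_2-\lambda]\ \text{ on }Z(f),
\end{equation}
defines an invertible operator on $H^0(M)$, up to a constant factor. The next result follows the pattern of Suris and Veselov \cite{SV}.

\begin{cor}\label{cor:Lax}
Let $R_{ij}(\bu,\bv)$ be birational. For all $M$ and $\lambda$ for which the operators are defined,
\begin{equation}\label{Laxeq}
\Lax(\xi_j;\lambda)\Lax(\xi_i;\lambda)\propto\Lax(\xi_i';\lambda)\Lax(\xi_j';\lambda).
\end{equation}
If all four conditions \eqref{cond} hold, and $P_{u_1-u_2}$ and $P_{v_1-v_2}$ have no sections, then in the coordinates \eqref{covector} the map is
\begin{equation}\label{explicit}
\begin{aligned}
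f_i'&=\Lax(\xi_j;u_1)f_i,\qquad& \pi_i'&=\pi_i\,\Lax(\xi_j';u_1)^{-1},\\
f_j'&=\Lax(\xi_i;v_2)^{-1}f_j,\qquad& \pi_j'&=\pi_j\,\Lax(\xi_i;v_1).
\end{aligned}
\end{equation}
Here $M=L_i$ in the first row and $M=L_j$ in the second.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $L_k=M$ and $\bw=(\lambda,\lambda)$. By \eqref{map}, both sides of \eqref{Laxeq} send the final spin of line $k$ to a multiple of its initial spin. This spin is generic, so the operators are proportional.

The formulas for $f_i'$ and $f_j'$ restate \eqref{map}. For $\pi_j'$, take $h'\in H^0(BQ^{-1})$, and let $h\in H^0(BPQ^{-1})$ equal $(b/b')h'$ on $Z(a)$. The function $(a'/a)(h/b-h'/b')$ has no poles on $Z(a)$. So $\Res_{Z(b)}qh/b=\Res_{Z(b')}q'h'/b'$. After the translations \eqref{dict}, $h'\mapsto h$ is the operator $\Lax(\xi_i;v_1)$, and this identity is the stated formula. The formula for $\pi_i'$ follows by applying it to the inverse map \eqref{rev}.
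\end{proof}

\section{Explicit Yang-Baxter maps}\label{sec:examples}

\subsection{Elliptic case}

Return to the example of Section \ref{sec:curves}, with $H^0(L_i)=H^0(L_j)=V$ and $f[u](t)=f(t+u)$. The cases $\theta=\sinh t$ and $\theta=t$ are treated together with $\theta=\sigma$. The bundle $P_u$ has a section exactly when $\theta(nu)=0$. So the map is quadrirational exactly when $\theta(n(u_r-v_s))\neq0$ for all $r,s$.

Put $\mu=u_1-\lambda$, $\nu=u_1-u_2$, and $\Phi(z;\alpha)=\theta(z+\alpha)/(\theta(z)\theta(\alpha))$. Then
\begin{equation}\label{kernel}
\bigl(\Lax(f,\pi;\lambda)h\bigr)(s)=\pi\Bigl(f(s-\mu)h(t+\mu)\Phi(z;n\mu)-f(t+\nu)h(s-\nu)\Phi(z;n\nu)\Bigr),
\end{equation}
where $z=s-t-\mu-\nu$, and $\pi$ acts in the variable $t$. To check this, note that both terms are meromorphic sections of $L_i$ in $t$, and that their poles at $z=0$ cancel. So the bracket lies in $V$. Normalise the residue so that $\pi(k)=\sum_lp_l\,k(x_l-\nu)/\dot f(x_l)$, where $\dot f=df/dt$. The second term vanishes at $t=x_l-\nu$. What remains is an element of $V$ in the variable $s$, which takes the value $p_lh(x_l+u_2-\lambda)$ at $s=x_l+\mu$. This is \eqref{Lax}.

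The operator \eqref{kernel} is bilinear in $f$ and $\pi$, with a kernel of Shibukawa-Ueno type \cite{SU}. Together, \eqref{explicit} and \eqref{kernel} give a quadrirational elliptic Yang-Baxter map on $\PP^{n-1}\times\PP^{n-1}$ in closed form, with no roots to be extracted.

\begin{cor}[CYBE]
Let $\mathcal{A}$ be the sum of the three classical R-matrices \eqref{CR} on the left-hand side of \eqref{FYBE}, minus the sum of the three on the right-hand side. Evaluate it on the twelve spins produced by \eqref{FYBE} from a generic starting point. Then locally
\[
\mathcal{A}=2\pi\ii\sum_x k_xx+c(\bu,\bv,\bw),\qquad k_x\in\mathbb{Z},
\]
where $x$ runs over the components of the twelve spins.
\end{cor}

\begin{proof}
As in \eqref{CRder}, the exponentials of $\partial\RR/\partial\bx_i$, $\partial\RR/\partial\bx_j$, $-\partial\RR/\partial\bx_i'$ and $-\partial\RR/\partial\bx_j'$ are the four momenta \eqref{map}. Each spin $\bx$ belongs to two faces, which give it the same momentum by Theorem \ref{thm:main}. So $\exp(\partial\mathcal{A}/\partial x_l)$ is independent of $l$. Since $\sum_ldx_l=0$, it follows that $d\mathcal{A}=2\pi\ii\sum k_x\,dx$ at fixed parameters.
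\end{proof}

This is the CYBE of \cite{Kels}, with the same additional terms, now for every $n$.

For $n=2$ there is a simpler form. Take the curve with periods $4K,2\ii K'$ and the spins $f_y(t)=\Theta(t)(\sn t-y)$, where $\Theta$ is Jacobi's even theta function. If $y=\sn x$, the zeros of $f_y$ are $x$ and $2K-x$. Put
\[
\Psi_\alpha(x;w)=\frac{f_w(x+\alpha)}{f_w(2K-x+\alpha)}=\frac{\Theta(x+\alpha)}{\Theta(x-\alpha)}\,\frac{\sn(x+\alpha)-w}{\sn(x-\alpha)-w}.
\]
For generic $\bu$, Lemma \ref{lem:int} shows that a momentum on $Z(f_y)$ can be written uniquely as $p=f_w[u_1-u_2]/\ell$. Here $\ell$ is any section not proportional to $f_y$, and the choice does not matter. This gives birational coordinates $(y,w)\in\PP^1\times\PP^1$, in which $p(x)/p(2K-x)=\Psi_{u_1-u_2}(x;w)$.

Adler's equation $Q4$, in the form found by Hietarinta \cite{Hietarinta}, is the vanishing of
\begin{align*}
\QQ_{\alpha,\beta}(y;y_1,y_2,w)={}&\sn\alpha\,(yy_1+y_2w)-\sn\beta\,(yy_2+y_1w)-\sn(\alpha-\beta)(yw+y_1y_2)\\
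&+\sn\alpha\,\sn\beta\,\sn(\alpha-\beta)\,(1+k^2yy_1y_2w),
\end{align*}
where $k$ is the modulus. Its three-leg form \cite{AS,BobSur} says that for $y=\sn x$ this equation is equivalent to $\Psi_\alpha(x;y_1)/\Psi_\beta(x;y_2)=\Psi_{\alpha-\beta}(x;w)$. Hence \eqref{map} becomes
\begin{equation}\label{Q4map}
\boxed{\;\begin{aligned}
\QQ_{u_1-v_2,\,u_2-v_2}(y_i;y_j,y_j',w_i)&=0,\quad&\QQ_{u_1-v_1,\,u_2-v_1}(y_i';y_j,y_j',w_i')&=0,\\
\QQ_{v_1-u_1,\,v_2-u_1}(y_j;y_i',y_i,w_j)&=0,\quad&\QQ_{v_1-u_2,\,v_2-u_2}(y_j';y_i',y_i,w_j')&=0.
\end{aligned}\;}
\end{equation}
Each equation has degree one in each of its four variables. This is a quadrirational form of the elliptic map $R6$, as was asked for in \cite{Kels}.

\subsection{Hyperbolic cases}

Let $C$ be a cycle of $m$ projective lines, each with coordinate $T$, where $\infty$ on one component is glued to $0$ on the next. The translation is $T\mapsto e^uT$. Let $\bd=(d_1,\dots,d_m)$ be non-negative integers with sum $n$, and put $s_c=d_1+\dots+d_{c-1}$. There is an admissible bundle $L_\bd$ whose sections are the vectors $(\varphi_0,\dots,\varphi_n)$ with $\varphi_n=\varphi_0$. On component $c$,
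\begin{equation}
f[u]=\sum_{r=0}^{d_c}\varphi_{s_c+r}\,e^{(s_c+r)u}\,T^r .
\end{equation}
The bundle $P_u$ is trivial on each component and has gluing factor $e^{nu}$ at the last node. Substituting these polynomials in \eqref{map} gives the maps. For equal degrees, $L_\bd$ and $L_\bd P_u$ are transversal exactly when $e^{nu}\neq1$.

\begin{prop}\label{prop:hyp}
For $\bd\neq\bd'$, the bundles $L_\bd$ and $L_{\bd'}P_u$ are transversal if and only if the non-zero entries of $\bd'-\bd$ are alternately $+1$ and $-1$ around the cycle.
\end{prop}

\begin{proof}
A section of $L_\bd^{-1}L_{\bd'}P_u$ vanishes on the components of negative degree. On a maximal chain of the other components, of total degree $E$, it is a vector $(\varphi_0,\dots,\varphi_E)$ with $\varphi_0=\varphi_E=0$. So there are no sections exactly when $E\leq1$ for every chain. There are at most as many chains as negative entries, and all the entries sum to zero. This gives the stated condition.
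\end{proof}

Now take $m=4$ and
\begin{equation}\label{three}
\bd_i=(n-1,0,0,1),\qquad\bd_j=(n-1,0,1,0),\qquad\bd_k=(n-1,1,0,0).
\end{equation}
A spin of any of these bundles is determined by its polynomial $g(T)$ of degree $n-1$ on the first component. It has one more zero, at which the momentum can be normalised to $1$. On the components before that zero, $f[u]=\varphi_{n-1}e^{(n-1)u}$, and on those after it, $f[u]=\varphi_0e^{nu}$. Write $\check g=g/\varphi_0$ and $\hat g=g/\varphi_{n-1}$. The left-hand equations of \eqref{map} become
\begin{equation}\label{Uhyp}
p_i=e^{n(u_2-u_1)}\frac{\check g_j(e^{u_1-v_2}T)}{\check g_j'(e^{u_2-v_2}T)}\Big|_{Z(g_i)},\qquad
p_j=e^{(n-1)(v_2-v_1)}\frac{\hat g_i'(e^{v_1-u_1}T)}{\hat g_i(e^{v_2-u_1}T)}\Big|_{Z(g_j)},
\end{equation}
and the right-hand ones have the same form with their own shifts. The pairs $(i,k)$ and $(j,k)$ give exactly the same formulas. So this single map of type $U$ satisfies the \emph{ordinary} FYBE, by Theorem \ref{thm:main} and Proposition \ref{prop:hyp}. For $n=2$ it is the map $U4b$ of \cite{Kels}, after a change of variables that differs on the two factors.

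\subsection{Rational cases}

Let $C$ consist of $m$ projective lines with coordinate $t$, joined at $t=\infty$ in an elliptic $m$-fold point \cite{Smyth}. The regular functions at this point have equal values on all branches, and their coefficients of $1/t$ sum to zero. For $m=1,2,3$ the point is a cusp, a tacnode, or an ordinary planar triple point. The translation is $t\mapsto t+u$. The sections of $L_\bd P_u$ are the tuples of polynomials
\begin{equation}
f^c=\varphi\,t^{d_c}+\gamma_c\,t^{d_c-1}+\cdots,\qquad\sum_c\gamma_c=nu\varphi,
\end{equation}
where $\gamma_c=0$ if $d_c=0$. For equal degrees, $L_\bd$ and $L_\bd P_u$ are transversal exactly when $u\neq0$.

\begin{prop}
For $\bd\neq\bd'$, the bundles $L_\bd$ and $L_{\bd'}P_u$ are transversal if and only if $\bd'-\bd$ has one entry $+1$, one entry $-1$, and no other non-zero entries.
\end{prop}

\begin{proof}
Some entry of $\bd'-\bd$ is negative, so a section of $L_\bd^{-1}L_{\bd'}P_u$ has $\varphi=0$. It is then a tuple of polynomials of degrees less than $d_c'-d_c$, subject to the one relation $\sum\gamma_c=0$. The space of sections has dimension $\sum_c\max(d_c'-d_c,0)-1$.
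\end{proof}

Take again the degrees \eqref{three}, with $\varphi=1$ and the momentum normalised to $1$ at the last zero. A spin is now a monic polynomial $g$ of degree $n-1$ on the first component, and it equals $1$ on the components of degree zero. All three maps are given by \eqref{map} with $g(t+u)$ in place of $f[u]$, and with no freedom to rescale the momenta. This is a second map of type $U$ that satisfies the ordinary FYBE. For $n=2$ it is $U2b$, again after a change of variables.

\subsection{Algebraic cases}

Non-reduced curves give additive momenta. The simplest is the ribbon with $\OO_C=\OO_{\PP^1}\oplus\varepsilon\,\OO_{\PP^1}(-2)$ and $\varepsilon^2=0$, with the translation $t\mapsto t+u\varepsilon$. For even $n$, the pull-back of $\OO_{\PP^1}(n/2)$ is admissible. Its sections are $f_0(t)+\varepsilon f_1(t)$, with $\deg f_0\leq n/2$ and $\deg f_1\leq n/2-2$. For $n=2$ one has $f=t-y$ and $p=1+\varepsilon z$, and the first equation of \eqref{map} reads
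\begin{equation}
z_i=\frac{u_1-v_2}{y_i-y_j}-\frac{u_2-v_2}{y_i-y_j'}.
\end{equation}
Together with the other three equations this is the map $R1$ of \cite{Kels}.

\section{Summary}

Yang-Baxter maps with $2n-2$ components have been constructed on every curve of genus one and for every $n\geq2$. They are rational and symplectic, and they satisfy the FYBE for any three bundles for which they are birational. The conditions for birationality and quadrirationality are exact. The construction contains the sixteen maps of \cite{Kels}, gives the elliptic one the form \eqref{Q4map}, and provides maps of type $U$ that solve the ordinary equation for every $n$.

Two questions are not answered here. Proposition \ref{prop:16} shows that the list of \cite{Kels} exhausts the squares with $n=2$, but it is not proved that every solution of the classical star-triangle relation comes from a curve of genus one. Also, \eqref{Laxeq} provides integrals for the associated transfer maps, but their Liouville integrability has not been examined.

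\appendix
\section{List of two-component maps}\label{app}

Let $n=2$. If a spin has distinct zeros $t_+,t_-$, put $z=p(t_+)/p(t_-)$, and let $x$ be the coordinate of $t_+$. When the zeros lie on different components, $t_+$ is the one on the earlier component and the spin is labelled by $y=x$. When they lie on one component, it is labelled by $y=x$, $y=(x+x^{-1})/2$, or $y=x^2$, in the elliptic, hyperbolic, or rational case. For a spin $f_y$ of $L_j$ and the zeros $t_\pm$ of a spin of $L_i$, put $\psi^{ij}_\alpha(x;y)=f_y[\alpha](t_+)/f_y[\alpha](t_-)$, and define $\psi^{ji}$ in the same way. Then \eqref{map} reads
\begin{equation}\label{legs}
\begin{aligned}
z_i&=\frac{\psi^{ij}_{u_1-v_2}(x_i;y_j)}{\psi^{ij}_{u_2-v_2}(x_i;y_j')},\qquad&
z_i'&=\frac{\psi^{ij}_{u_1-v_1}(x_i';y_j)}{\psi^{ij}_{u_2-v_1}(x_i';y_j')},\\
z_j&=\frac{\psi^{ji}_{v_1-u_1}(x_j;y_i')}{\psi^{ji}_{v_2-u_1}(x_j;y_i)},\qquad&
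z_j'&=\frac{\psi^{ji}_{v_1-u_2}(x_j';y_i')}{\psi^{ji}_{v_2-u_2}(x_j';y_i)}.
\end{aligned}
\end{equation}
If the zero is a double point with coordinate $\varepsilon$, then $\psi$ is the restriction of $f_y[\alpha]$ divided by its value at $\varepsilon=0$, and $z$ is replaced by $1+\varepsilon z$ in \eqref{legs}.

Table \ref{tab} is obtained by evaluating the sections of Section \ref{sec:examples}. Its last two rows use curves in $\PP^1\times\PP^1$ with coordinates $(s,t)$, with $L_i=\OO(1,0)$, $L_j=\OO(0,1)$ and $\bu=\bv=0$. These curves are
\[
\Gamma_1=\{s=0\}+\{s=\infty\}+2\{t=\infty\},\qquad\Gamma_2=2\{s=\infty\}+2\{t=\infty\}.
\]

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{c|c|c|c|c}
Map & Curve & $\bd_i,\ \bd_j$ & $\psi^{ij}_\alpha(x;y)$ & $\psi^{ji}_\alpha(x;y)$\\ \hline
$R6$ & smooth & $(2),(2)$ & \multicolumn{2}{c}{$\frac{\sigma(x+\alpha+y)\sigma(x+\alpha-y)}{\sigma(x-\alpha+y)\sigma(x-\alpha-y)}$}\\ \hline
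$R5$ & cycle & $(2),(2)$ & \multicolumn{2}{c}{$\frac{1-2qxy+q^2x^2}{1-2qy/x+q^2/x^2}$}\\
$R4$ & cycle & $(1,1),(1,1)$ & \multicolumn{2}{c}{$\frac{qx-y}{q(1-qy/x)}$}\\
$U4a$ ($U5$) & cycle & $(1,1),(2,0)$ & $q^{-2}-2xy/q+x^2$ & $\frac{qx-y}{q/x-y}$\\
$U4b$ & cycle & $(1,0,1),(1,1,0)$ & $(1-qx/y)/q^2$ & $x-y/q$\\
$U4c$ & cycle & $(1,0,1,0),(0,1,0,1)$ & $-y/q$ & $-1/(qy)$\\ \hline
$R3$ & cusp & $(2),(2)$ & \multicolumn{2}{c}{$\frac{(x+\alpha)^2-y}{(x-\alpha)^2-y}$}\\
$R2$ & tacnode & $(1,1),(1,1)$ & \multicolumn{2}{c}{$\frac{\alpha+x-y}{\alpha-x+y}$}\\
$U2a$ ($U3$) & tacnode & $(1,1),(2,0)$ & $(x+\alpha)^2-y$ & $\frac{\alpha+x-y}{\alpha-x-y}$\\
$U2b$ & triple point & $(1,1,0),(1,0,1)$ & $\alpha+x-y$ & $\alpha+x-y$\\ \hline
$R1$ & ribbon & & \multicolumn{2}{c}{$1+\varepsilon\alpha/(x-y)$}\\
$U1a$ ($U2c$) & $\Gamma_1$ & & $1-\varepsilon y$ & $-y$\\
$U1b$ & $\Gamma_2$ & & $1-\varepsilon y$ & $1-\varepsilon y$\\ \hline
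\end{tabular}
\caption{The maps of \cite{Kels} as cases of \eqref{map}. Here $q=e^\alpha$. A name in brackets is obtained by exchanging $L_i$ and $L_j$.}\label{tab}
\end{table}

Substituting the table in \eqref{legs} gives the maps of \cite[Section 4.2]{Kels} after the following changes of normalisation. For $R6$ the comparison is with the derivatives of the R-matrix from which that map is computed.
\begin{itemize}
\item In the elliptic and hyperbolic rows, $u_2$ and $v_2$ are shifted by a half-period. The hyperbolic parameters of \cite{Kels} are the exponentials of those used here.
\item A multiplicative momentum may be inverted, and multiplied by a factor depending only on its own spin and parameters. An additive momentum may change sign.
\item The variable $y_j$ is replaced by $1/y_j$ for $U5$ and $U4b$, and by $-y_j$ for $U3$ and $U2b$.
\item For $U1a$, the additive momentum is $y_iz_i+\alpha_1-\alpha_2$ in the variables of \cite{Kels}, and likewise for the line $j$ in $U2c$.
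\end{itemize}
The square roots in \cite{Kels} arise because $z$ depends on the ordering of $t_+$ and $t_-$, whereas $p$ does not. The number sixteen is explained as follows.

\begin{prop}\label{prop:16}
Let $n=2$, and let $A,B$ be transversal on a curve $C$ of genus one. Then the squares \eqref{square} coincide with those of a curve $\Gamma\subset\PP^1\times\PP^1$ of bidegree $(2,2)$, with $A=\OO(1,0)$ and $B=\OO(0,1)$. There are sixteen types of such curves, and each occurs once in Table \ref{tab}.
\end{prop}

\begin{proof}
Let $\Gamma$ be the scheme-theoretic image of the map $\rho\colon C\to\PP^1\times\PP^1$ given by $A$ and $B$. The sequence $0\to MA^{-1}\to H^0(A)\otimes M\to MA\to0$ shows that $H^0(A)\otimes H^0(M)\to H^0(MA)$ is onto if $H^1(MA^{-1})=0$. Apply this to $M=B$ and then to $M=A^rB^s$ with $r,s\geq1$, and do the same with $A$ and $B$ exchanged. It follows that all sections of $A^rB^s$, for $r,s\geq1$, are polynomials in the coordinates. So $\rho_*\OO_C=\OO_\Gamma$, and $\Gamma$ has Hilbert polynomial $2r+2s$. Since $h^0(A^2B^2)=8<9$, the curve $\Gamma$ lies in a curve of bidegree $(2,2)$. That curve has the same Hilbert polynomial, and so equals $\Gamma$.

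By the Leray sequence, $H^1(\OO_\Gamma)\to H^1(\OO_C)$ is injective, so $P$ and $Q$ are pulled back from $\Pic^0(\Gamma)$. By the projection formula, the sections of $A$, $B$, $AQ$ and $BP$ are pulled back too. The map $\rho$ is an isomorphism over the points with finite fibre, so the zero schemes of spins, and hence the momenta, are the same on $C$ and on $\Gamma$.

It remains to sort the curves by their irreducible components, as in the classification of biquadratics in \cite{ABS09}. An irreducible curve is smooth, nodal or cuspidal ($R6,R5,R3$). Two curves of bidegree $(1,1)$ cross, touch or coincide ($R4,R2,R1$). A line from either ruling and a twisted cubic cross or touch ($U4a,U5,U2a,U3$). Two lines and a curve of bidegree $(1,1)$ form a triangle or meet in one point ($U4b,U2b$). Among four lines, the two in each ruling are distinct or coincide ($U4c,U1a,U2c,U1b$).
\end{proof}

\end{document}
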